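\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{Sharp Isoperimetric Inequalities in the Funk Geometry\\ and in Projective Finsler Spaces}
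\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric inequality bounds the volume of a set in terms of its surface area. We prove two sharp inequalities of this kind for Holmes--Thompson measures. First, in the Funk geometry of any planar convex body, a simple closed curve of length $L$, traversed in either direction, encloses area at most $L^2/4\pi$. The constant is optimal for every body, and equality occurs at every scale in a triangle. Second, in every dimension and for every Finsler metric whose shortest paths are straight segments, the isoperimetric ratio of a region is at least that of a round hemisphere. This covers all Funk and Hilbert geometries, requires neither smoothness nor symmetry, and is optimal for the class of metrics considered. Finally, we show that the Euclidean inequality fails in Hilbert planes, already for a quadrilateral.
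\end{abstract}

%=======================================================================
\section{Introduction} \label{s:intro}
%=======================================================================

The isoperimetric inequality is the basic relation between surface area and volume. Let $d \geq 2$, write $\lambda_k$ for $k$-dimensional Hausdorff measure and $\omega_d$ for the volume of the Euclidean unit ball in $\RE^d$. By a \emph{region} we mean the closure of a bounded open set with Lipschitz boundary, such as a convex body. Every region $G \subset \RE^d$ satisfies
\begin{equation} \label{eq:euclid}
    \lambda_{d-1}(\bd G) ~\geq~ d\,\omega_d^{1/d}\, \lambda_d(G)^{(d-1)/d}.
\end{equation}
Two classical theorems extend this to curved spaces. Weil~\cite{Wei26} proved that the planar inequality holds for disks of nonpositive curvature. Croke~\cite{Cro80} proved, in all dimensions, that if every geodesic of a compact Riemannian domain minimizes length until it reaches the boundary, then the isoperimetric ratio of the domain is at least that of a hemisphere.

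We ask for the counterparts of these theorems in the \emph{Funk} and \emph{Hilbert geometries} of a convex body $K$, with volume and surface area taken in the sense of Holmes and Thompson. (Definitions appear in Section~\ref{s:prelim}.) The Funk measures are projectively invariant and self-dual~\cite{Fai24}, and they encode the Mahler volume and the number of flags of a polytope~\cite{FVW25}. Both geometries are used in covering and approximation problems~\cite{ArM26b}. Arya and Mount~\cite{ArM26a} recently expressed the Funk surface area as an average of central shadows. A formula for the surface area does not, however, tell us how much volume that area can enclose. The Riemannian proofs do not help, since the local unit ball changes shape from point to point and may be a polytope.

Our first result is the Funk analog of Weil's theorem. The Funk metric is asymmetric, so a closed curve has two lengths, one for each orientation. The Holmes--Thompson perimeter $\area^F_K(G)$ is their mean. The inequality holds for each length separately.

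\begin{theorem}[Funk Planes] \label{thm:plane}
Let $K$ be a convex body in $\RE^2$, and let $G \subset \interior(K)$ be a region bounded by a simple closed curve $\Gamma$. For either orientation of $\Gamma$,
\[
    \len^F_K(\Gamma)^2 ~\geq~ 4\pi \vol^F_K(G).
\]
There is no $K$ for which $4\pi$ can be replaced by a larger constant. If $K$ is a triangle, equality is attained for every value of the volume.
\end{theorem}

Filling in holes and summing over components shows that $\area^F_K(G)^2 \geq 4\pi\vol^F_K(G)$ for every region $G$. As $G$ shrinks to a point, Theorem~\ref{thm:plane} becomes Minkowski's inequality for mixed areas, so it may be read as a projective form of that inequality. The proof reduces to a pair of polygons and then removes their vertices one at a time, by a projective bending that preserves length.

Our second result is the analog of Croke's theorem. It holds for all \emph{projective} Finsler metrics, that is, those for which straight segments are shortest paths. These are the Finsler solutions of Hilbert's fourth problem. They include the Euclidean, spherical, hyperbolic, Minkowski, Funk, and Hilbert metrics.

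\begin{theorem}[Projective Finsler Spaces] \label{thm:proj}
For every projective Finsler metric on an open convex set $\Omega \subseteq \RE^d$ and every region $G \subset \Omega$,
\[
    \area(G) ~\geq~ c_d \vol(G)^{(d-1)/d},
    \qquad\text{where}\quad
    c_d ~=~ \frac{2 d\, \omega_d}{\omega_{d-1}\,(d!\,\omega_d)^{1/d}}.
\]
The constant $c_d$ is the isoperimetric ratio of a round hemisphere, and it cannot be improved.
\end{theorem}

The metric is only assumed to be continuous, and it may be asymmetric. We have $c_2 = \sqrt{2\pi}$ and $c_d \to 2\sqrt{e}$, so all Funk and Hilbert geometries, in all dimensions, satisfy an isoperimetric inequality with one absolute constant. The proof pairs a Cauchy--Crofton formula with an auxiliary metric in which all lines are short. For $d \geq 3$ we do not know whether $c_d$ can be raised to the Euclidean constant in the Funk case (see the concluding remarks).

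In the plane, the Funk and Hilbert perimeters agree, and for smooth strongly convex $K$ both metrics have constant negative flag curvature~\cite{PaT14}. One might therefore expect Theorem~\ref{thm:plane} to hold for the Hilbert geometry too. It does not.

\begin{theorem}[Hilbert Planes] \label{thm:hilbert}
Every region $G$ in the interior of a planar convex body $K$ satisfies $\area^H_K(G)^2 \geq \frac{8\pi}{3}\vol^H_K(G)$. There exist a quadrilateral $K$ and a convex hexagon $G$ for which $\area^H_K(G)^2 < 4\pi \vol^H_K(G)$.
\end{theorem}

%=======================================================================
\subsection{Related Work}
%=======================================================================

The isoperimetric problem in Minkowski planes was solved by Busemann~\cite{Bus47}. For Minkowski spaces with $d \geq 3$, the Holmes--Thompson version of Eq.~\eqref{eq:euclid} is equivalent to Petty's projection conjecture~\cite{Pet71}. Proofs of that conjecture were announced in 2026 by Chen, Feng, Li, Xi, and Xu for $d = 3$ (see~\cite{Mie26}) and by OpenAI for $d \geq 4$~\cite{Ope26}. They concern translation-invariant metrics, and we do not use them. Yuan and Zhao~\cite{YuZ14} extended Croke's inequality to smooth Finsler manifolds. Their bound degrades with the uniformity constant of the metric, which is infinite for polytopal geometries. The hemisphere constant also appears in Creutz's bound for filling closed curves in normed spaces~\cite{Cre20}.

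Crofton formulas for projective Finsler metrics are due to \'Alvarez Paiva and Fernandes~\cite{AlF98} and to Schneider (see~\cite{Sch06}). When $d=2$, Theorem~\ref{thm:proj} follows from these formulas because two lines cross at most once. When length is given by a positive measure on hyperplanes, it is a continuous form of the Kruskal--Katona theorem. For $d \geq 3$ such a measure need not exist, even in a normed space. Combining a Crofton formula with Guth's multilinear Kakeya theorem~\cite{Gut10} would give Theorem~\ref{thm:proj} with an inexplicit constant.

Several known ideas enter our proofs. The induction in Theorem~\ref{thm:plane} follows the pattern of Mahler's vertex-sliding argument~\cite{Mah39}, and the deformation is of the bulging type familiar from convex projective structures~\cite{Gol90}. Our formula for the length of a polygon is an oriented version of the vertex formulas in~\cite{ABF05,ArM26a}. The auxiliary metric in Theorem~\ref{thm:proj} plays the role of Guth's polynomial of large visibility~\cite{Gut10}, and of the weights that Yu and Zhao~\cite{YuZ23} used to find the sharp constant in the joints problem. The use of Yau's theorem to concentrate Monge--Amp\`ere mass goes back to Demailly~\cite{Dem93}, and the passage from K\"ahler potentials to convex bodies to Gromov~\cite{Gro90}.

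Section~\ref{s:prelim} collects definitions. Section~\ref{s:plane} proves Theorem~\ref{thm:plane}, and Section~\ref{s:proj} proves Theorem~\ref{thm:proj}. These two sections are independent of each other. Section~\ref{s:other} discusses the Hilbert and Minkowski geometries and proves Theorem~\ref{thm:hilbert}.

%=======================================================================
\section{Preliminaries} \label{s:prelim}
%=======================================================================

We write $O$ for the origin, $B^d$ for the Euclidean unit ball, and $\sigma$ for surface measure on $S^{d-1}$. For a convex body $P$, let $h_P$ be its support function and let $\wid_P(v) = h_P(v) + h_P(-v)$ be its width. The polar of $P$ is $P^\circ$, and its orthogonal projection onto a subspace $E$ is $P|E$.

We need two standard facts~\cite{Sch14}. Let $D$ be a convex body whose support function is smooth away from $O$, with Hessian at $v \in S^{d-1}$ positive definite on $v^\perp$. Let $f(v)$ be the determinant of this Hessian on $v^\perp$. Then $f\,d\sigma$ is the surface area measure of $D$. Hence, for every unit vector $n$ and every convex body $P$,
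\begin{align}
    \int_{S^{d-1}} |\inner{n}{v}|\, f(v)\, d\sigma(v) &~=~ 2\,\lambda_{d-1}(D|n^\perp), \label{eq:projection}\\
    \int_{S^{d-1}} \wid_P(v)\, f(v)\, d\sigma(v) &~\geq~ 2d\, \lambda_d(D)^{(d-1)/d}\, \lambda_d(P)^{1/d}. \label{eq:minkowski}
\end{align}
The second formula is Minkowski's first inequality, applied to $P$ and to $-P$.

\subsection{Projective Metrics and Holmes--Thompson Measures}

A \emph{Finsler metric} on an open convex set $\Omega$ is a continuous function $F$ on $\Omega \times \RE^d$ such that each $F(x,\cdot)$ is the support function of a convex body $D_x$ with $O \in \interior(D_x)$. Thus $D_x$ is the polar of the unit ball at $x$. An oriented curve $\Gamma$ has length $\len(\Gamma) = \int F(\Gamma,\dot\Gamma)$. The metric is \emph{projective} if every oriented segment is a shortest path between its endpoints. The Holmes--Thompson measures~\cite{HoT79} of a region $G \subset \Omega$ are
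\[
    \vol(G) ~=~ \frac{1}{\omega_d}\int_G \lambda_d(D_x)\,dx,
    \qquad
    \area(G) ~=~ \frac{1}{\omega_{d-1}}\int_{\bd G}\lambda_{d-1}(D_x|n_x^\perp)\,d\lambda_{d-1}(x),
\]
where $n_x$ is the unit normal, defined almost everywhere. For a Riemannian metric they are the usual volume and area.

On the interior of a convex body $K$, the \emph{Funk metric} has $D_x = (K-x)^\circ$, and the \emph{Hilbert metric} has $D_x = \frac12\big((K-x)^\circ - (K-x)^\circ\big)$. Both are projective~\cite{PaT14}. We mark their measures with the superscripts $F$ and $H$. If $K$ is a polytope defined by affine inequalities $y_i \geq 0$, then $(K-x)^\circ$ is the convex hull of the covectors $-d\log y_i$ at $x$. Consequently,
\begin{equation} \label{eq:calibration}
    \len^F_K(\Gamma) ~\geq~ \log\frac{y_i(p)}{y_i(p')}
    \qquad\text{for every $i$ and every path $\Gamma$ from $p$ to $p'$.}
\end{equation}
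For a segment, equality holds for some $i$.

\subsection{Cones}

When $d = 2$, we view the plane as an affine plane in $\RE^3$ that avoids $O$, so that affine functions become linear functionals. Let $G \subset \RE^3$ and $L \subset (\RE^3)^*$ be closed convex cones such that $y(x) > 0$ for all nonzero $x \in G$ and $y \in L$. Define
\[
    W(G,L) ~:=~ \int_{G\cap S^2}\int_{L \cap S^2} y(x)^{-3}\, d\sigma(y)\,d\sigma(x).
\]
This quantity is monotone in each cone, is additive under subdivision, and treats the two cones symmetrically. If $G$ is a convex body in the interior of $K$, and $L$ is the cone of functionals that are nonnegative on $K$, then
\begin{equation} \label{eq:double}
    \pi \vol^F_K(G) ~=~ W(\cone(G),L).
\end{equation}
This is due to Faifman~\cite{Fai24}; see also \cite[Lemmas 4.1 and A.4]{ArM26a}.

\begin{lemma} \label{lem:triangle}
The quantity $W$ is invariant under linear changes of coordinates. Let $a,b,y$ be a basis of $(\RE^3)^*$ with $y>0$ on $G\setminus\{O\}$. If $L$ is generated by $a$, $b$, and $y' = r_1 a + r_2 b + r y$, where $r>0$, then
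\[
    W(G,L) ~=~ \frac12 \int_{G \cap \{y = 1\}} \frac{r}{y'}\,\frac{da\,db}{ab}.
\]
\end{lemma}

\begin{proof}
In polar coordinates, the inner integral in the definition of $W$ equals $\frac12\int_L e^{-\eta(x)}d\eta$. This function of $x$ is homogeneous of degree $-3$, so its integral over $G \cap S^2$ equals its integral over any planar section of $G$ with respect to the cone measure. A linear change of coordinates multiplies $dx$ and $d\eta$ by reciprocal factors, which gives the invariance. In the coordinates $a,b,y$, we have $\int_L e^{-\eta(x)}d\eta = r/(a b y')$.
\end{proof}

%=======================================================================
\section{The Isoperimetric Inequality in Funk Planes} \label{s:plane}
%=======================================================================

We encode a pair of nested polygons by a sequence of functionals, in which the Funk length appears as a scaling factor. Fix $s > 0$ and an orientation of $(\RE^3)^*$. A \emph{chain of period $N \geq 3$} is a sequence $\yy = (y_i)_{i \in \mathbb{Z}}$ of functionals with $y_{i+N} = e^s y_i$, whose increments $\xi_i = y_{i+1} - y_i$ have the following properties.
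\begin{enumerate}
\item[(C1)] The $\xi_i$ span $(\RE^3)^*$, and the cone $G(\yy) := \{x : \xi_i(x) \geq 0 \text{ for all } i\}$ has nonempty interior.
\item[(C2)] $\det(\xi_i,\xi_j,\xi_k) \geq 0$ whenever $i<j<k<i+N$.
\end{enumerate}
Let $L(\yy)$ be the cone generated by the $y_i$. Since $y_i = \sum_{k<i}\xi_k$, each $y_i$ is positive on $G(\yy)\setminus\{O\}$. We may therefore set $W(\yy) := W(G(\yy),L(\yy))$. Our goal is to show that $W(\yy) \leq s^2/4$.

If the nonzero $\xi_i$ are scaled to equal $1$ at a fixed interior point of $G(\yy)$, then (C2) says that they lie in cyclic order, with repetitions allowed, on the boundary of a convex polygon. Call the chain \emph{strict} if all the determinants in (C2) are positive. This condition implies (C1), and it makes $G(\yy)$ a cone over a convex $N$-gon whose sides are given in order by $\xi_i = 0$. For a strict chain and $i<j<k<i+N$,
\[
    (e^s-1)\det(y_i,y_j,y_k) ~=~ \det(y_j - y_i,\; y_k - y_j,\; y_{i+N}-y_k) ~>~ 0,
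\]
because the right side expands into determinants from (C2). Hence $L(\yy)$ is a cone over a convex $N$-gon with vertices $y_i$.

We first dispose of chains that are not strict.

\begin{lemma} \label{lem:remove}
If a chain $\yy$ of period $N$ is not strict, then $N \geq 4$, and there is a chain $\yy'$ of period $N-1$ with $W(\yy) \leq W(\yy')$.
\end{lemma}

\begin{proof}
For $N = 3$, strictness follows from (C1). In a chain that is not strict, some increment is a nonnegative combination of its neighbors, say $\xi_j = \kappa\,\xi_{j-1} + \kappa'\xi_{j+1}$. In each period, replace the two terms $y_j, y_{j+1}$ by the single term
\[
    y' ~=~ y_j + \kappa\,\xi_{j-1} ~=~ y_{j+1} - \kappa'\xi_{j+1}.
\]
This deletes $\xi_j$ and multiplies its neighbors by $1+\kappa$ and $1+\kappa'$. We obtain a chain $\yy'$ with $G(\yy') = G(\yy)$. Since $y_j \in [y_{j-1},y']$ and $y_{j+1} \in [y',y_{j+2}]$, we have $L(\yy') \supseteq L(\yy)$.
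\end{proof}

The main step is to deform a strict chain until it degenerates, without decreasing $W$. This requires an estimate for a pair of polygons, which in turn rests on an elementary inequality.

\begin{lemma} \label{lem:scalar}
Let $\beta>1$, $\gamma>0$, and $0<q<p$. If $p \leq 1+\gamma/2$ and $p^2 \leq \beta+\gamma$, then
\[
    \beta q + \frac{\beta+\gamma}{q} - p - \frac{1+\gamma}{p} ~>~ 2(\beta-1).
\]
\end{lemma}

\begin{proof}
With $f(t) = t + (1+\gamma)/t$, the claim reads
\begin{equation} \label{eq:scalar}
    f(q) + (\beta-1)(q + 1/q - 2) ~>~ f(p).
\end{equation}
If $p^2 \leq 1+\gamma$, this holds because $f$ is strictly decreasing on $(0,p]$. Otherwise $p>1$ and $\kappa := p^2-1-\gamma$ is positive. The two hypotheses give $\kappa \leq (p-1)^2$ and $\kappa \leq \beta-1$. The left side of Eq.~\eqref{eq:scalar} is therefore at least
\[
    (1+\kappa)q + p^2/q - 2\kappa ~\geq~ 2p\sqrt{1+\kappa} - 2\kappa,
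\]
while $f(p) = 2p-\kappa/p$. Since $(p-1+1/p)^2 = 1 + (p-1)^2 + (1-1/p)^2 \geq 1+\kappa$, we have
\[
    2p\big(\sqrt{1+\kappa}-1\big)
    ~=~ \frac{2p\kappa}{1+\sqrt{1+\kappa}}
    ~\geq~ \kappa\Big(2 - \frac{2}{p^2+1}\Big)
    ~>~ \kappa\Big(2-\frac1p\Big),
\]
which proves Eq.~\eqref{eq:scalar}.
\end{proof}

Let $\nu$ be the measure $da\,db/(ab)$ on the positive quadrant. Given $0<\alpha<1<\beta$, let $m$ be the affine function that vanishes at $(\alpha,1)$ and $(1,\beta)$ and equals $1$ at $(1,1)$, and set
\[
    c ~:=~ m(0,0) ~=~ \frac{1-\alpha\beta}{(1-\alpha)(\beta-1)}.
\]
Call two convex polygons $Q,Q^*$ \emph{compatible} if both lie in $\{a>0,\ b \geq 1,\ m \leq 0\}$, both have the segment from $(\alpha,1)$ to $(1,\beta)$ as a side, and
\begin{equation} \label{eq:pairing}
    1 + \frac{(b-1)(b^*-1)}{\beta-1} - \frac{(1-a)(1-a^*)}{1-\alpha} ~>~ 0
    \qquad\text{for all $(a,b)\in Q$ and $(a^*,b^*) \in Q^*$.}
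\end{equation}

\begin{lemma}[Single Crossing] \label{lem:crossing}
Let $Q,Q^*$ be compatible, assume that $c \neq 0$, and let $w = m/c$. Then $J_2 \geq -|J_1|$, where
\begin{align*}
    J_1 &~=~ \int_Q (1-w)\,d\nu - \int_{Q^*}(1-w)\,d\nu, \\
    J_2 &~=~ \int_Q (1-w)(1-2w)\,d\nu + \int_{Q^*}(1-w)(1-2w)\,d\nu.
\end{align*}
\end{lemma}

\begin{proof}
If $c>0$, then $w \leq 0$ on both polygons, so $J_2 \geq 0$. Assume that $c<0$, so that $w \geq 0$ on both. Let $\rho = (\beta-1)/(1-\alpha)$ and $\gamma = \rho-\beta = \alpha\rho-1$. Then $\gamma > 0$ and
\begin{equation} \label{eq:level}
    \gamma(1-w) ~=~ \rho a - b.
\end{equation}
Since $1-w$ is linear in $(a,b)$, we have $d\nu = dw\,d\phi/|1-w|$, where $\phi = \log(b/a)$. Let $\Lambda(w) \geq 0$ be the variation of $\phi$ along the chord of $Q$ at level $w$, or zero if there is no such chord. Define $\Lambda^*$ in the same way for $Q^*$, and let
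\[
    E(w) ~:=~ \sgn(1-w)\,\Lambda(w) - \sgn(w)\,\Lambda^*(1-w).
\]
Then $J_1 = \int_{\RE} E\,dw$ and $J_2 = \int_{\RE}(1-2w)E\,dw$. We claim that there is $w_0 \in [0,1]$ such that, almost everywhere, $E \geq 0$ to the left of $w_0$ and $E \leq 0$ to its right. This gives
\[
    J_2 - (1-2w_0)J_1 ~=~ 2\int_{\RE}(w_0-w)E(w)\,dw ~\geq~ 0,
\]
which implies the lemma.

Let $w_1$ and $w_1^*$ be the maxima of $w$ on $Q$ and $Q^*$. We have $E \geq 0$ for $w<\max(0,1-w_1^*)$ and $E \leq 0$ for $w > \min(1,w_1)$. If these two bounds enclose an open interval, then $E(w) = \Lambda(w)-\Lambda^*(1-w)$ is continuous there and has one-sided derivatives. To prove the claim, it suffices to show that both one-sided derivatives are negative at each zero of $E$ in this interval.

Let $(a_1,b_1)$ and $(a_2,b_2)$, with $a_1<a_2$, be the endpoints of the chord of $Q$ at level $w$, and let $\mu_i = \rho a_i/b_i$. By Eq.~\eqref{eq:level}, $\mu_1>\mu_2>1$, and $\Lambda(w) = \log(\mu_1/\mu_2)$. Let $\phi_i = \log(b_i/a_i)$. With primes denoting one-sided derivatives in $w$,
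\[
    \phi_i' ~=~ (\mu_i-1)\frac{a_i'}{a_i} + \frac{\gamma}{b_i},
\]
which increases with $a_i'$. If the $i$th endpoint moved along a straight line from a point $(a_0,b_0)$ at level zero, we would have $w\phi_i' = a_0/a_i - b_0/b_i$, that is,
\[
    \gamma w(1-w)\,\phi_i' ~=~ (\mu_i-1)\Big(\frac{\rho a_0}{\mu_i} - b_0\Big).
\]
In fact $a_1$ is convex and $a_2$ is concave in $w$, so $wa_1' \geq a_1-\alpha$ and $wa_2' \leq a_2-1$. The last expression is thus a lower bound for $i=1$ with $(a_0,b_0) = (\alpha,1)$, and an upper bound for $i=2$ with $(a_0,b_0) = (1,\beta)$. Subtracting, we obtain
\begin{equation} \label{eq:slope}
    \gamma w(1-w)\,\Lambda'(w) ~\leq~ 2(\beta-1) - \Big(\beta\mu_2 + \frac{\beta+\gamma}{\mu_2} - \mu_1 - \frac{1+\gamma}{\mu_1}\Big).
\end{equation}
The same bound holds for $(\Lambda^*)'(1-w)$, in terms of the numbers $\mu_1^*,\mu_2^*$ of the chord of $Q^*$ at level $1-w$.

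Now suppose that $E(w) = 0$. Then $\mu_1/\mu_2 = \mu_1^*/\mu_2^*$, so for some $\theta>0$ and $0<q<p$,
\[
    \mu_1 = p\theta, \qquad \mu_2 = q\theta, \qquad \mu_1^* = p/\theta, \qquad \mu_2^* = q/\theta.
\]
Since $b_1 \geq 1$, Eq.~\eqref{eq:level} gives $\mu_1-1 \leq \gamma(1-w)$, and similarly $\mu_1^*-1 \leq \gamma w$. Hence $p \leq (\mu_1+\mu_1^*)/2 \leq 1+\gamma/2$. For points at levels $w$ and $w^*$, the left side of Eq.~\eqref{eq:pairing} multiplied by $\beta-1$ expands to
\[
    bb^* - \rho\, aa^* + \gamma(1-w-w^*).
\]
Taking $w^* = 1-w$ gives $\rho a_1a_1^* < b_1b_1^*$, that is, $p^2 = \mu_1\mu_1^* < \rho = \beta+\gamma$. Thus Lemma~\ref{lem:scalar} applies. Adding Eq.~\eqref{eq:slope} and its starred version yields
\[
    \gamma w(1-w)E'(w) ~\leq~ 4(\beta-1) - \Big(\theta+\frac1\theta\Big)\Big(\beta q + \frac{\beta+\gamma}{q} - p - \frac{1+\gamma}{p}\Big) ~<~ 0. \qedhere
\]
\end{proof}

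\begin{lemma}[Bending] \label{lem:bend}
For every strict chain $\yy$ of period $N \geq 4$, there is a chain $\yy'$ of period $N$ that is not strict and satisfies $W(\yy) \leq W(\yy')$.
\end{lemma}

\begin{proof}
The vertices of $G(\yy)$ are the vectors $x_i$ determined by
\begin{equation} \label{eq:vertices}
    y_{i-1}(x_i) ~=~ y_i(x_i) ~=~ y_{i+1}(x_i) ~=~ 1.
\end{equation}
Let $\alpha = y_{-1}(x_1)$ and $\beta = y_1(x_{-1})$. Then $0<\alpha<1<\beta$, since $\xi_{-1}(x_1)$ and $\xi_0(x_{-1})$ are positive. Define a functional $\ell$ and a vector $z$ by
\[
    \ell(x_{\pm1}) = 0, \quad \ell(x_0) = 1, \qquad y_{\pm1}(z) = 0, \quad y_0(z) = 1.
\]
Let $G_1$ be the cone generated by the $x_i$ with $i \not\equiv 0 \pmod N$, and define $L_1$ in the same way from the $y_i$.

\medskip\noindent\emph{Coordinates.}
Let $Q$ be the section of $G_1$ by the plane $y_0 = 1$, in the coordinates $(a,b) = (y_{-1}(x),y_1(x))$. Let $Q^*$ be the section of $L_1$ by the plane $y(x_0) = 1$, in the coordinates $(a,b) = (y(x_1),y(x_{-1}))$. In the first plane, $x_1,x_0,x_{-1}$ have coordinates $(\alpha,1)$, $(1,1)$, $(1,\beta)$. In the second, so do $y_{-1},y_0,y_1$. Hence the functions $x \mapsto \ell(x)$ and $y \mapsto y(z)$ both equal $m$. Since $z$ has coordinates $(0,0)$, we have $\ell(z) = c$.

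The polygons $Q,Q^*$ are compatible. Each is obtained from a convex polygon by cutting off the vertex $(1,1)$ along the diagonal $m = 0$. On $Q$ we have $b \geq 1$ because $\xi_0 \geq 0$. The vector $x_{-1}-x_0$ is annihilated by the adjacent vertices $y_{-1},y_0$ of $L(\yy)$ and is positive under $y_1$. It is therefore nonnegative on $L(\yy)$, which gives $b \geq 1$ on $Q^*$. Finally, the left side of Eq.~\eqref{eq:pairing} equals $y(x)$, as one checks on the basis $x_{-1},x_0,x_1$, and so it is positive.

\medskip\noindent\emph{The deformation.}
Let $\yy^\tau$ be obtained by replacing $y_0$ with $y_0^\tau = y_0+\tau\ell$, and $y_{kN}$ with $e^{ks}y_0^\tau$. Let $I$ be the maximal open interval containing $0$ on which $\yy^\tau$ is a strict chain. On $I$ we have $1+c\tau>0$, since this is the factor by which $\det(y_{-1},y_0,y_1)$ changes. By Eq.~\eqref{eq:vertices}, the vertices $x_i$ with $i\not\equiv0$ stay fixed, and $x_0$ moves to
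\[
    x_0^\tau ~=~ x_0+\tau^*z, \qquad\text{where}\quad \tau^* = -\frac{\tau}{1+c\tau}.
\]
Since $N \geq 4$, we have $\ell(x_2)<0$. Both $\xi_{-1}+\tau\ell$ and $\xi_0-\tau\ell$ must be nonnegative at $x_2$, so $I$ is bounded.

At an endpoint $\tau_1$ of $I$, condition (C2) holds by continuity. Condition (C1) holds because $y_1,y_2,y_3$ are unchanged and $G(\yy^{\tau_1}) \supseteq G_1$. Thus $\yy^{\tau_1}$ is a chain that is not strict. As $\tau\to\tau_1$, all limit points of the two cones lie in the cones of $\yy^{\tau_1}$. The integrand of $W$ then stays bounded, and Fatou's lemma gives $\limsup_{\tau\to\tau_1}W(\yy^\tau) \leq W(\yy^{\tau_1})$. It remains to show that $W(\yy^\tau)$ is a quasiconvex function of $\tau \in I$, for then $W(\yy)$ is at most its value at one of the endpoints.

\medskip\noindent\emph{Quasiconvexity.}
For $\tau\in I$, the cone $G(\yy^\tau)$ splits into $G_1$ and $G_2^\tau = \cone(x_{-1},x_0^\tau,x_1)$. Likewise, $L(\yy^\tau)$ splits into $L_1$ and $L_2^\tau = \cone(y_{-1},y_0^\tau,y_1)$. The nine pairings between the generators of $G_2^\tau$ and $L_2^\tau$ do not depend on $\tau$, so $W(G_2^\tau,L_2^\tau)$ is constant, as is $W(G_1,L_1)$. Applying Lemma~\ref{lem:triangle} to the two remaining terms,
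\[
    2W(\yy^\tau) ~=~ \text{const} + \int_Q\frac{1+c\tau}{1+\tau m}\,d\nu + \int_{Q^*}\frac{1+c\tau^*}{1+\tau^*m}\,d\nu.
\]
If $c=0$, then $\tau^* = -\tau$, and this expression is convex in $\tau$. If $c\neq0$, put $e^t = 1+c\tau$ and $w = m/c$. As a function of $t$, the expression becomes
\[
    \Phi(t) ~=~ \text{const} + \int_Q\frac{d\nu}{w+(1-w)e^{-t}} + \int_{Q^*}\frac{d\nu}{w+(1-w)e^{t}}.
\]
Differentiating gives $\Phi'(0) = J_1$ and $\Phi''(0) = J_2$, so $\Phi''(0) \geq -|\Phi'(0)|$ by Lemma~\ref{lem:crossing}.

Restarting the construction from another chain $\yy^{\tau_0}$ of the family multiplies $\ell$ by $1+c\tau_0$ and leaves $c$ unchanged. This merely translates the parameter $t$. Hence $\Phi'' \geq -|\Phi'|$ on the whole interval. Wherever $\Phi'>0$, the function $e^t\Phi'$ is nondecreasing, so once $\Phi'$ is positive it remains positive. Thus $\Phi$ is quasiconvex.
\end{proof}

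\begin{corollary} \label{cor:chain}
Every chain satisfies $W(\yy) \leq s^2/4$, with equality if $N=3$.
\end{corollary}

\begin{proof}
If $N=3$, then $G(\yy) = \{y_1\leq y_2\leq y_3\leq e^sy_1\}$. In the coordinates $\log(y_2/y_1)$ and $\log(y_3/y_1)$ this is a triangle of area $s^2/2$, so Lemma~\ref{lem:triangle} gives $W(\yy) = s^2/4$. For $N\geq4$, use Lemmas~\ref{lem:bend} and~\ref{lem:remove} and induction on $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Assume first that $K$ and $G$ are convex polygons. After a reflection, we may assume that $\Gamma$ runs counterclockwise. Number the sides of $K$ clockwise, and let $y_i$ be an affine function that vanishes on the $i$th side and is positive inside $K$, where the sides are indexed periodically by $\mathbb{Z}$. Scale these functions one after another so that $\min_G y_{i+1}/y_i = 1$ for all $i$. If $K$ has $N$ sides, then $y_{i+N} = e^sy_i$ for some $s>0$.

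The increment $\xi_i$ is nonnegative on $G$ and vanishes on a supporting line of $G$ through the vertex $v_i$ of $K$ where $y_i = y_{i+1} = 0$. Directed toward $v_i$, this line has $G$ on its left. Exactly one such supporting line passes through each point of $\bd K$, and it turns once around $G$ as the point travels once around $\bd K$. Thus the $\xi_i$ lie in cyclic order on the boundary of the cone dual to $G$. They span, because the $y_i$ do. Hence $\yy$ is a chain for a suitable orientation of $(\RE^3)^*$, and $\cone(G)\subseteq G(\yy)$. By Eq.~\eqref{eq:double} and Corollary~\ref{cor:chain},
\[
    \pi\vol^F_K(G) ~\leq~ W(\yy) ~\leq~ s^2/4.
\]
Choose $p_i\in\Gamma$ with $\xi_i(p_i)=0$ and $p_N = p_0$. The curve visits $p_N,p_{N-1},\dots,p_0$ in this order. By Eq.~\eqref{eq:calibration},
\[
    \len^F_K(\Gamma) ~\geq~ \sum_{i=1}^N\log\frac{y_i(p_i)}{y_i(p_{i-1})}
    ~=~ \sum_{i=1}^N\log\frac{y_i(p_i)}{y_{i-1}(p_{i-1})} ~=~ s.
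\]
This proves the inequality for polygons.

In general, replace $K$ by a polygon $K'\supseteq K$, which does not increase lengths. Replace $G$ by a convex polygon $G'$ whose vertices are extreme points of $\conv(G)$. The simple curve $\Gamma$ visits these points in their cyclic order, and segments are shortest paths. So one of the orientations of $\bd G'$ has length at most $\len^F_K(\Gamma)$. As $K'\to K$ and $G'\to\conv(G)$, the volume $\vol^F_{K'}(G')$ tends to $\vol^F_K(\conv(G)) \geq \vol^F_K(G)$, and the inequality follows.

Next let $K$ be a triangle with barycentric coordinates $y_1,y_2,y_3$, and let $G = \{y_1\leq y_2\leq y_3\leq e^sy_1\}$. By Corollary~\ref{cor:chain}, $\vol^F_K(G) = s^2/4\pi$. The vertices of $G$ have homogeneous coordinates $(1,1,1)$, $(1,1,e^s)$, $(1,e^s,e^s)$. The length of a segment from $p$ to $p'$ is $\max_i\log(y_i(p)/y_i(p'))$, and the normalizing factors of the vertices cancel around a closed polygon. Traversed in the order listed, $\bd G$ therefore has length $0+0+s = s$, and equality holds.

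Finally, let $K$ be arbitrary, fix $x\in\interior(K)$, and let $D = (K-x)^\circ$. Let $G$ be $\eps D$, rotated clockwise by a right angle and translated by $x$. As $\eps\to0$, the counterclockwise length of $\bd G$ is $(2+o(1))\,\eps\lambda_2(D)$, and $\pi\vol^F_K(G) = (1+o(1))\,\eps^2\lambda_2(D)^2$. Hence $4\pi$ is optimal for $K$.
\end{proof}

%=======================================================================
\section{Projective Finsler Spaces of Any Dimension} \label{s:proj}
%=======================================================================

The proof of Theorem~\ref{thm:proj} has two ingredients. The first expresses surface area through weighted shadows. It is the known Crofton formula~\cite{AlF98,Sch06}, and it plays the role that the Cauchy formula of~\cite{ArM26a} plays for the Funk metric. We include the short proof, since we allow asymmetric metrics.

\begin{lemma}[Cauchy--Crofton Formula] \label{lem:cauchy}
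Let $F$ be a projective Finsler metric on $\Omega$ that is smooth for $v\neq O$. Assume that its Hessian in $v$ is positive definite on $v^\perp$, with determinant $f(x,v)$ there. For each $v\in S^{d-1}$, the function $f(\cdot,v)$ is constant on lines parallel to $v$, and so defines a function $f_v$ on $\Omega|v^\perp$. For every region $G\subset\Omega$,
\[
    \int_{S^{d-1}}\int_{\interior(G)|v^\perp} f_v\,d\lambda_{d-1}\,d\sigma(v) ~\leq~ \omega_{d-1}\area(G),
\]
with equality if $G$ is convex.
\end{lemma}

\begin{proof}
Segments satisfy the Euler--Lagrange equations, so $F_{x_i} = \sum_jF_{x_jv_i}v_j$. Differentiating in $v_k$,
\[
    F_{x_iv_k}-F_{x_kv_i} ~=~ \sum_jF_{x_jv_iv_k}v_j.
\]
The left side is antisymmetric in $i,k$ and the right side is symmetric, so both vanish. Thus the Hessian of $F$ in $v$ is constant along lines in direction $v$.

A line that meets $\interior(G)$ meets $\bd G$ at least twice, and exactly twice if $G$ is convex. By the area formula,
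\[
    \int_{\interior(G)|v^\perp}f_v\,d\lambda_{d-1} ~\leq~ \frac12\int_{\bd G}|\inner{n_x}{v}|\,f(x,v)\,d\lambda_{d-1}(x).
\]
Integrate over $v$ and apply Eq.~\eqref{eq:projection} to $D_x$.
\end{proof}

The second ingredient is a field of convex bodies with prescribed volumes, whose widths define a metric in which every line has length at most one. Its proof uses the complex Monge--Amp\`ere equation. For a smooth real function $\varphi$ of $z = x+iy\in\CC^d$, let $H\varphi$ be the Hermitian matrix $(4\,\partial^2\varphi/\partial z_j\partial\bar z_k)$. Then $\Real H\varphi = \nabla_x^2\varphi+\nabla_y^2\varphi$. For $v\in\RE^d$, the number $\inner{\Real H\varphi(z+\zeta v)\,v}{v}$ is the Laplacian of $\varphi(z+\zeta v)$ in the variable $\zeta\in\CC$.

The Fubini--Study potential $\varphi_0 = \frac1{4\pi}\log(1+\|z\|^2)$ has $\det H\varphi_0 = \pi^{-d}(1+\|z\|^2)^{-d-1}$, whose integral over $\CC^d$ is $1/d!$. Yau's theorem~\cite{Yau78} states that on a compact K\"ahler manifold, every smooth positive volume form with the correct total mass is the volume form of a K\"ahler metric in the given class. Applied to $\CC\mathbb{P}^d$, it gives the following.

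\begin{lemma}[Yau] \label{lem:yau}
Let $q\geq0$ be a smooth compactly supported function on $\CC^d$ with $\int q<1/d!$. There is a smooth function $\varphi$ on $\CC^d$ such that $\varphi-\varphi_0$ is bounded, $H\varphi$ is positive definite, and
\[
    \det H\varphi ~=~ q+\Big(1-d!\int q\Big)\det H\varphi_0 ~\geq~ q.
\]
\end{lemma}

On any complex line, such a function is subharmonic and equals $\frac1{2\pi}\log|\zeta|+O(1)$ at infinity. By Jensen's formula, its Laplacian on the line has total mass one.

\begin{lemma}[Short Lines] \label{lem:short}
Let $G\subset\RE^d$ be compact, and let $g\geq0$ be a continuous function on $G$ with $\int_Gg^d<1/d!$. There is a continuous family of convex bodies $P(x)$, $x\in G$, such that $\lambda_d(P(x))\geq g(x)^d$ and
\[
    \int_{\ell\cap G}\wid_{P(x)}(v)\,d\lambda_1(x) ~\leq~ 1
    \qquad\text{for every line $\ell$ with unit direction $v$.}
\]
\end{lemma}

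\begin{proof}
Choose a smooth compactly supported $g_1\geq0$ with $g_1>g$ on $G$ and $\int g_1^d<1/d!$. Choose a smooth compactly supported probability density $\chi$ and a number $\delta>0$ such that $\chi*g_1\geq(1+\delta)g$ on $G$. We construct bodies of volume at least $(\chi*g_1)^d$ for which all the line integrals are at most $1+\delta$. Scaling them by $1/(1+\delta)$ then proves the lemma.

For $0<\eps\leq1/16$, let $\theta_\eps$ be a smooth probability density supported in $\eps B^d$. Let $\varphi$ be given by Lemma~\ref{lem:yau} for $q(x+iy) = g_1(x)^d\theta_\eps(y)$.

\medskip\noindent\emph{A bound independent of $\eps$.}
Let $z^* = (3i,\dots,3i)$. By adding a constant, we may assume that the maximum of $\varphi$ on the closed unit ball about $z^*$ is zero. Let it be attained at $z^0$. The maximum principle, applied on the complex lines through $z^*$, gives
\begin{equation} \label{eq:growth}
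    \varphi(z) ~\leq~ \tfrac1{2\pi}\max\big(0,\log\|z-z^*\|\big).
\end{equation}
Fix $y\in B^d$. Then $1\leq\Imag z^0_j-y_j\leq5$ and $|\Real z_j^0|\leq1$ for all $j$. A subharmonic function of logarithmic growth on a half-plane is at most the Poisson integral of its boundary values. Using this in each variable, on the half-planes $\Imag z_j>y_j$, we obtain
\[
    0 ~=~ \varphi(z^0) ~\leq~ \int_{\RE^d}\varphi(x+iy)\,\Pi(x)\,dx.
\]
Here $\Pi$ is a product of Poisson kernels, comparable to $\prod_j(1+x_j^2)^{-1}$ up to constants that depend only on $d$. By Eq.~\eqref{eq:growth}, the positive part of $\varphi$ makes a bounded contribution to this integral, and hence so does the negative part. Thus, for a constant $C_d$,
\begin{equation} \label{eq:L1}
    \int_{\RE^d}|\varphi(x+iy)|\prod_j(1+x_j^2)^{-1}dx ~\leq~ C_d \qquad\text{for all $y\in B^d$.}
\end{equation}

\medskip\noindent\emph{The bodies.}
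Average $\varphi$ over real translations, setting $u(x+iy) = \int\chi(a)\,\varphi(x-a+iy)\,da$. Derivatives in $x$ can be moved onto $\chi$. So by Eq.~\eqref{eq:L1} there is $M$, independent of $\eps$, such that $|u|\leq M$ and $\|\nabla_x^2u\|\leq M$ for $x\in G$ and $y\in B^d$. For these $x$ and $y$, the function $U(x,y) = u(x+iy)+\frac M2\|y\|^2$ satisfies
\begin{equation} \label{eq:sandwich}
    0 ~\prec~ \Real Hu ~\preceq~ \nabla_y^2U ~\preceq~ \Real Hu+2M\,\mathrm{Id}.
\end{equation}
In particular, it is strictly convex in $y$. Define
\[
    P(x) ~:=~ \conv\{\nabla_yU(x,y) : y\in\eps B^d\}.
\]
The function $\det^{1/d}$ is concave on positive Hermitian matrices, and $\Real Hu$ is an average of translates of $H\varphi$ and of its complex conjugate. Hence $\det\nabla_y^2U\geq(\chi*g_1)(x)^d\,\theta_\eps(y)$. Since $\nabla_yU(x,\cdot)$ is injective, integrating over $\eps B^d$ gives $\lambda_d(P(x))\geq(\chi*g_1)(x)^d$.

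\medskip\noindent\emph{The widths.}
Fix $x$, and regard $U$ as a function of $y$. It is convex and bounded by $2M$ on $B^d$, so it is $8M$-Lipschitz on $\frac12B^d$. Let $t=\sqrt\eps$. For $y\in\eps B^d$ and a unit vector $v$,
\[
    \partial_vU(y) ~\leq~ \frac{U(y+tv)-U(y)}{t} ~\leq~ \frac{U(tv)-U(O)}{t}+16Mt ~\leq~ \partial_vU(tv)+16Mt.
\]
Adding the same bound for $-v$ and using Eq.~\eqref{eq:sandwich},
\[
    \wid_{P(x)}(v) ~\leq~ \int_{-t}^t\partial_v^2U(rv)\,dr+32Mt
    ~\leq~ \int_{-t}^t\inner{\Real Hu(x+irv)\,v}{v}\,dr+36Mt.
\]
Now integrate over $x\in\ell\cap G$. The first term contributes at most the total mass of the Laplacian of $u$ on the complex line containing $\ell$. This mass is one, since $u$ is an average of translates of $\varphi$. The integral is therefore at most $1+36M\sqrt\eps\,\diam(G)$, which is less than $1+\delta$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
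Assume first that $F$ satisfies the hypotheses of Lemma~\ref{lem:cauchy}. Let $V=\omega_d\vol(G)$, let $0<\kappa<(d!\,V)^{-1/d}$, and apply Lemma~\ref{lem:short} to $g(x) = \kappa\,\lambda_d(D_x)^{1/d}$. We estimate
\[
    X ~:=~ \int_G\int_{S^{d-1}}\wid_{P(x)}(v)\,f(x,v)\,d\sigma(v)\,dx
\]
in two ways. By Eq.~\eqref{eq:minkowski}, the inner integral is at least $2d\kappa\,\lambda_d(D_x)$, so $X\geq2d\kappa V$. Alternatively, fix $v$ and integrate first along lines in direction $v$. On each of them $f$ is constant, and the width integrates to at most one. Lemma~\ref{lem:cauchy} then gives $X\leq\omega_{d-1}\area(G)$. Letting $\kappa\to(d!\,V)^{-1/d}$ yields $\area(G)\geq c_d\vol(G)^{(d-1)/d}$.

For general $F$, shrink $\Omega$ to a bounded convex neighborhood of $G$ whose closure lies in the original domain, and set
\[
    F_\eps(x,v) ~=~ \eps\|v\|+\int F(Ax+b,Av)\,k_\eps(A,b)\,dA\,db.
\]
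Here $k_\eps$ is a smooth probability density supported within distance $\eps$ of the identity in the affine group. Affine pullbacks, sums, and averages of projective metrics are projective. The affine group acts transitively on pairs $(x,v)$ with $v\neq O$, so the convolution is smooth there. The term $\eps\|v\|$ makes the Hessian positive definite on $v^\perp$. Thus the inequality holds for $F_\eps$. Since $F_\eps\to F$ uniformly on $G\times S^{d-1}$, the bodies $D_x$ converge uniformly in the Hausdorff metric, and the volume and area of $G$ converge.

To see that $c_d$ is optimal, transfer the round metric of an open hemisphere to $\RE^d$ by central projection. The result is a projective metric. For $G = RB^d$ and $R\to\infty$, we have $\area(G)\to d\,\omega_d$ and $\vol(G)\to\frac12(d+1)\omega_{d+1}$. The identity $k!\,(k+1)\,\omega_k\omega_{k+1} = 2(2\pi)^k$ shows that
\[
    \tfrac12(d-1)!\,\omega_{d-1}\area(G) ~\to~ (2\pi)^{d-1}
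    \qquad\text{and}\qquad
    d!\,\omega_d\vol(G) ~\to~ (2\pi)^d.
\]
Hence $\area(G)/\vol(G)^{(d-1)/d}\to c_d$.
\end{proof}

%=======================================================================
\section{Connections to Other Geometries} \label{s:other}
%=======================================================================

\subsection{Hilbert and Hyperbolic Geometries}

When $K$ is an ellipse, the Funk and Hilbert areas are both the hyperbolic area, and Theorem~\ref{thm:plane} is Weil's inequality for the hyperbolic plane. For other $K$, the Hilbert area exceeds the Funk area while the perimeters stay equal. The next proof shows that the excess can be too large.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
In the plane, $\area^H_K = \area^F_K$ and $\vol^H_K\leq\frac32\vol^F_K$ (see~\cite{Fai24} and \cite[Lemma~2.3]{ArM26a}). The first claim thus follows from Theorem~\ref{thm:plane}.

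For the second, let $y_1,y_2,y_3$ be barycentric coordinates, let $s = 8$, and let $0<\delta<e^{-s}$. Cut a corner from the triangle by setting
\[
    y_4 = y_1+y_2-\delta y_3, \qquad K = \{y_1,y_2,y_3,y_4\geq0\}, \qquad G = \{y_i\leq e^sy_j \text{ for } 1\leq i,j\leq3\}.
\]
In the coordinates $p = \log(y_1/y_3)$ and $q = \log(y_2/y_3)$, the hexagon $G$ is $\{|p|,|q|,|p-q|\leq s\}$, which has area $3s^2$. Let $\pi_i = d\log y_i$ and $\eta = \delta y_3/y_4$. Then
\begin{equation} \label{eq:fourth}
    \pi_4 ~=~ \frac{y_1}{y_4}\,\pi_1+\frac{y_2}{y_4}\,\pi_2-\eta\,\pi_3.
\end{equation}
The Hilbert norm of a vector $v$ is $\frac12(\max_i\pi_i(v)-\min_i\pi_i(v))$.

We first bound the volume. If a convex polygon $D$ has edge vectors $e_i$, then $\frac12(D-D)$ has area $\frac14\sum_{i<j}|e_i\wedge e_j|$. For the triangle $\conv(\pi_1,\pi_2,\pi_3)$, each of the three terms equals $1$ in the coordinates $p,q$. Adding the vertex $\pi_4$ splits the edge $\pi_2-\pi_1$ in two. By the triangle inequality this does not decrease the old terms, and by Eq.~\eqref{eq:fourth} it adds a new term equal to $\eta$. On the square $[-s,1-s]^2\subset G$ we have $\eta\geq\delta e^{s-1}/2$. Therefore
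\[
    4\pi\vol^H_K(G) ~\geq~ \int_G(3+\eta)\,dp\,dq ~\geq~ 9s^2+\tfrac12\delta e^{s-1} ~\geq~ 576+548\,\delta.
\]

We next bound the perimeter. Along the four sides on which $p$ or $q$ is constant, $\pi_3$ agrees with $\pi_1$ or $\pi_2$. Since $\delta y_3<\min(y_1,y_2)$ on $G$, Eq.~\eqref{eq:fourth} shows that $\pi_4$ lies between $\pi_1$ and $\pi_2$ there. So each of these sides has length $s/2$. Along the two sides on which $|p-q| = s$, the length element is $\frac12(1+\eta)|dp|$. On these sides $y_1+y_2\geq y_3$, so $\eta\leq\delta/(1-\delta)$. Hence
\[
    \area^H_K(G)^2 ~\leq~ \Big(3s+\frac{s\delta}{1-\delta}\Big)^2 ~=~ 576+384\,\delta+O(\delta^2).
\]
For small $\delta$, this is less than $4\pi\vol^H_K(G)$.
\end{proof}

\subsection{Minkowski Geometry}

The Minkowski geometry with unit ball $K$ is the rescaled limit of the Funk geometry of $rK$ as $r\to\infty$. In this limit, Theorem~\ref{thm:plane} states that
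\[
    \Big(\oint_{\Gamma}h_D(\dot\Gamma)\Big)^2 ~\geq~ 4\,\lambda_2(G)\,\lambda_2(D), \qquad\text{where $D = K^\circ$.}
\]
For convex $G$, this is Minkowski's inequality for $G$ and a rotated copy of $D$, which underlies Busemann's solution of the isoperimetric problem~\cite{Bus47}. Our proof does not use it. In this limit, equality holds for some $G$ whatever the shape of $D$.

%=======================================================================
\section*{Concluding Remarks and Open Problems}
%=======================================================================

We determined the sharp isoperimetric constant of every Funk plane (Theorem~\ref{thm:plane}) and of the class of projective Finsler spaces in every dimension (Theorem~\ref{thm:proj}). We also showed that Hilbert planes can violate the Euclidean inequality (Theorem~\ref{thm:hilbert}).

The main remaining question is whether Eq.~\eqref{eq:euclid} holds for the Funk measures when $d\geq3$. We have not proved this. Its infinitesimal case is Petty's conjecture, and Theorem~\ref{thm:proj} gives it up to a factor asymptotic to $\sqrt{\pi d/2}$. Since $c_d$ is optimal among projective metrics, any improvement must use a special property of the Funk metric, as Section~\ref{s:plane} does.

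Two questions remain in the plane. One is to find the best constant valid for all Hilbert planes, which lies in $[8\pi/3,4\pi)$ by Theorem~\ref{thm:hilbert}. The other is to decide whether equality in Theorem~\ref{thm:plane} forces $K$ to be a triangle.

\end{document}
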